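\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
\textbf{Radiative and Semileptonic B Decay Spectra at Next-to-Leading Power}

\vspace*{1cm} \textbf{Abstract}
\end{center}

We resum to all orders the two highest towers of threshold logarithms in the first power correction to the partonic spectra of radiative and charmless semileptonic $B$ decays. In both decays they are given by the leading-power form factor times a factor that terminates at second order in the coupling.

\section{Semileptonic B decays beyond leading power}

Inclusive determinations of $|V_{ub}|$ use cuts that select a hadronic jet of large energy and small mass. The spectra then contain large logarithms. At leading power in the jet mass these exponentiate into a form factor common to $\bar B\to X_u l\bar\nu$ and $\bar B\to X_s\gamma$ \cite{KS,ARF,review}. Their resummation has reached N$^3$LL$'$ accuracy \cite{DNT,hard}.

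The power-suppressed remainder contains double logarithms too, but it is treated at fixed order. In the radiative decay it is known at two loops \cite{MM}, and at three loops for the light-fermion and large-$N_c$ terms \cite{FLSS}. In the semileptonic decay it is known analytically at one loop \cite{DFN} and numerically at two and three loops \cite{num}. Factorization at next-to-leading power has been studied in \cite{sub}, but to our knowledge no tower of logarithms has been resummed.

For massless processes, such as thrust and Drell--Yan production, the highest tower at next-to-leading power has been derived \cite{LL}. Divergent convolution integrals are a central difficulty at this power \cite{BSS}. Predictions for lower towers have been based on the single-logarithmic behaviour of physical evolution kernels, observed at fixed order \cite{MV}. Here we derive the two highest towers for heavy-quark decays, with full colour dependence.

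Consider an on-shell $b$ quark of mass $m$, at rest, and define
\begin{equation}
t=\frac{E_X-|\vec p_X|}{m},\qquad y=\frac{E_X+|\vec p_X|}{m},\qquad Q=ym .
\end{equation}
The threshold is $t\to0$ at fixed $y$. We write $\alpha=\alpha_s(Q^2)$, $a=C_F\alpha/\pi$, $\beta_0=(11C_A-2n_f)/12\pi$ and $\ell=\ln(y/t)$. Through one loop, any structure function of a heavy-to-light current has the form
\begin{equation}
F(t,y)=[\omega+O(\alpha)]\,\delta(t)+\omega a\left[\frac{\ell-7/4}{t}\right]_+ +a(\rho\,\ell+\tau)+O(t\ell),
\label{one}
\end{equation}
which defines three functions $\omega$, $\rho$ and $\tau$ of $y$. Its Laplace transform is
\begin{equation}
F_N\equiv\int_0^y dt\,e^{-Nt}F(t,y)=C(y,\alpha)\,\sigma_N+d_N .
\label{fact}
\end{equation}
With $L=\ln(Nye^{\gamma_E})$, the known form factor is
\begin{equation}
\ln\sigma_N=-\frac12aL^2+\frac74aL-\frac12a\beta_0\alpha L^3+\cdots ,
\label{sigma}
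\end{equation}
where the omitted terms $\alpha^nL^k$ have $k\le 2n-2$. We shall show that the remainder is $d_N=\sigma_N R/N$, up to higher powers of $1/N$, with
\begin{equation}
\boxed{\;R=\rho\,a\Big(L+\frac32\beta_0\alpha L^2\Big)+\tau a
+\omega\Big(1-\frac1{2y}\Big)a^2L^2+\sum_{n\ge2}O(\alpha^nL^{2n-3}).\;}
\label{main}
\end{equation}
One-loop data therefore fix all terms $\alpha^nL^{2n-1}/N$ and $\alpha^nL^{2n-2}/N$.

The derivation is an all-order power-counting argument with the usual premises of perturbative factorization. Large logarithms come from strongly ordered scales, which can be integrated out in turn, and each power of $\alpha$ brings at most two of them. We also use conformal symmetry. Its control of $1/N$ terms is familiar from the reciprocity of anomalous dimensions \cite{recip}. We borrow from \cite{AGMSV} the idea of classifying power corrections as excitations under a symmetry of a light-like segment. The relevant conformal subgroup was applied to Sudakov evolution in \cite{BC}.

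\subsection{Light-cone description of the jet}

Let the jet move along the third axis, and set
\begin{equation}
k^\pm=k^0\mp k^3,\qquad s=\frac{x^0+x^3}{2},\qquad r=\frac{x^0-x^3}{2},
\end{equation}
so that $k\cdot x=k^+s+k^-r-k_\perp\cdot x_\perp$. The jet carries $k^-=Q$ and evolves in the time $s$. The hadronic tensor is the Fourier transform of $\langle b|J^\dagger(x)J(0)|b\rangle$. The transform (\ref{fact}) fixes the separation of the two currents to $s=T$, where $T=N/m$ after continuation to imaginary time. Thus $L=\ln QT$ up to a constant.

We call a contribution to $R$ \emph{kinematic} if it is a constant or a multiple of a first derivative of $\ln\sigma_N$. To our accuracy, such terms are combinations of $1$, $a$, $aL$ and $a\beta_0\alpha L^2$. We need not track them, because these four coefficients will be fixed at the end.

A structure function is a combination of components in which the $b$ spin and the current polarization are quantized along the jet axis. The coefficients are regular at $t=0$. Since a factor $t$ acts as $-\partial_N$, their expansion gives kinematic terms.

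In each component the hadronic state has definite angular momentum $J_z$. At leading power it is a left-handed quark, with $J_z=-1/2$. The components with $J_z=1/2$ and $-3/2$ start at order $\alpha/N$, as squares of amplitudes created by quark--gluon currents. These currents have the same cusp anomalous dimension as the leading one \cite{HBLN}. Their momentum-fraction integrals converge, since a pole in a coefficient function would describe leading-power soft emission by the heavy quark, which conserves $J_z$ and flavour. They contribute only terms $\alpha^nL^{k}$ with $k\le n-1$ to $R$, and so affect only $\tau$ in (\ref{main}). From now on $J_z=-1/2$.

We may also place both currents at $x_\perp=0$. The transverse integral is dominated by $x_\perp^2\sim T/Q$. A rotation by an angle of order $|x_\perp|/T$ brings $x$ onto the axis and shifts $s$ and $r$ by $\pm x_\perp^2/4T$. The shift of $r$ supplies the Gaussian weight of the integral. The remaining corrections are $1/QT$ times a constant, $T\partial_T$ or $Q\partial_Q$, and are kinematic.

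Now choose a length $\lambda$ with $1/Q\ll\lambda\ll T$, and integrate out the fluctuations with $k^+>1/\lambda$. We call the remaining fields collinear if $k^-\gg1/\lambda$, and soft otherwise. The current becomes
\begin{equation}
J\to Z(\lambda)\Big[\bar\chi h+c(\lambda)\,\bar\chi\, iD^+h+\sum_i b_i(\lambda)\,O_i+\cdots\Big],
\label{ope}
\end{equation}
where $\chi$ is the collinear quark and $h$ the heavy-quark field. The derivative $D^-h$ has been eliminated by the equation of motion, and $\bar\chi D_\perp h$ has the wrong $J_z$.

The $O_i$ are the collinear operators with one more power of $k^+$. They contain a quark and two transverse derivatives, or a quark, a gluon and one derivative, or three partons. The sum includes integrals over momentum fractions. A collinear gluon distinguishes the heavy line from a light-like one only through the ratio $k^+/k^-$. Hence $b_i\sim1/k^-$, up to logarithms, where $k^-$ is the smallest momentum in $O_i$. This growth makes the convolutions diverge at their endpoints. We now pass to a frame in which they need not be evaluated.

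\subsection{Conformal mapping of the decay}

We first neglect the $\beta$ function, so that the massless fields are conformally invariant. The map
\begin{equation}
s'=\frac{s}{1-s/T},\qquad x'_\perp=\frac{x_\perp}{1-s/T},\qquad r'=r+\frac{x_\perp^2}{4(T-s)}
\label{map}
\end{equation}
multiplies the metric $4\,ds\,dr-dx_\perp^2$ by $(1-s/T)^{-2}$. It commutes with translations of $r$, and so preserves the $k^-$ of every parton. It leaves the first current at the origin and sends the second to infinity.

In the new frame the collinear dynamics does not involve $T$. It is invariant under
\begin{equation}
s'\to\xi^2s',\qquad x_\perp'\to\xi x_\perp',\qquad r'\to r' .
\label{dil}
\end{equation}
The current at infinity selects the state of lowest dimension under (\ref{dil}), which is the one created by $\bar\chi$.

The dependence on $T$ now resides in the heavy quark, whose mass becomes $m/(1+s'/T)$. Its incoming trajectory $s=r<0$ is bent into $s'=r+r^2/T+\cdots$. At a distance $\lambda=-r$ from the vertex it has rapidity
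\begin{equation}
\varphi(\lambda)=\frac12\ln\frac{ds'}{dr}=-\frac{\lambda}{T}+\cdots .
\label{bend}
\end{equation}
To first order in the bending, the relative change of the correlator is an integral over the position of the deformation,
\begin{equation}
\frac1T\int d\lambda\,f(Q\lambda),\qquad f=f_0+\frac{f_1(\ln Q\lambda)}{Q\lambda}+\cdots ,
\end{equation}
where we count $m\sim Q$. Here $f$ is a normalized expectation value in the undeformed configuration with $T=\infty$. It is infrared finite. Indeed, a gluon with $k^+\ll k^-$ feels a displacement of the line along $s$ only in proportion to $k^+/k^-$, and a gluon of long wavelength only in proportion to $k\lambda$.

The $f_0$ term is dominated by $\lambda\sim T$ and belongs to the leading power. The next term gives
\begin{equation}
\frac{R}{N}=\frac1{QT}\sum_{\rm vertices}\int_{1/Q}^{T}\frac{d\lambda}{\lambda}\,f_1(\ln Q\lambda)+\mbox{end terms}+\mbox{kinematic terms}.
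\label{master}
\end{equation}
The second vertex is treated with the mirror image of (\ref{map}). The end $\lambda\sim1/Q$ gives a series in $\alpha$ without logarithms. At the end $\lambda\sim T$ all orders in the bending matter. This region involves the same soft operators as $f_1$, so it gives a term of the same form as $f_1(L)$, without the integration.

\subsection{Resummation of the power-suppressed logarithms}

The deformation at distance $\lambda$ acts on fields with momenta of order $1/\lambda$. Their matrix elements contain no large logarithm. Any dependence of $f_1$ on $\ln Q\lambda$ must come from the coefficients of the power-suppressed couplings of these fields. There are five kinds.

\emph{(i) The collinear operators $O_i$.} Apart from a cutoff-dependent multiple of $\bar\chi h$, which cancels in the normalized quantity $f$, they create states of higher dimension under (\ref{dil}). The amplitude for this is of order $b_i/\lambda\sim1/(k^-\lambda)$. Such a state contributes only if the soft fields return it to the lowest state.

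At times of order $\lambda$ the collinear partons are spread over $x_\perp^2\sim\lambda/k^-$ and $r\sim1/k^-$, so the soft fields couple to them through a multipole expansion. The monopole sees only the total colour and cannot change the internal state. Dipole couplings and soft-quark couplings are of order $(k^-\lambda)^{-1/2}$. They change the $J_z$ of the collinear system and must act twice. The return therefore costs a second factor $1/(k^-\lambda)$. Absorption at the other vertex costs the same factor, with $\lambda\sim T$.

Up to logarithms, the contribution to $f$ is then
\begin{equation}
\int_{1/\lambda}^{Q}\frac{dk^-}{k^-}\,\frac{1+O(k^-/Q)}{(k^-\lambda)^2}.
\end{equation}
Through order $1/Q$ this integral is dominated by $k^-\sim1/\lambda$, where the parton is itself soft. Collinear excitations thus do not contribute to $f_1$.

\emph{(ii) Couplings along the jet, linear in the soft field.} At order $1/Q$ the operators with $J_z=0$ are $G_{sr}$ and $D^iG_{is}$, where $G$ is the field strength, and their partners $G_{12}$ and $\epsilon^{ij}D_iG_{js}$. The last two have no expectation value, because the leading-power Wilson lines are symmetric under reflection in a plane containing the axis.

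Invariance under (\ref{dil}) fixes the weights of the first two along the ray to be $ds'$ and $s'ds'$. The field equation turns $D^iG_{is}$ into $D_sG_{sr}$ and a quark current, which we count in (iii). An integration by parts leaves the single operator $\int ds\,G_{sr}$, which has the same form in both frames.

Its forward matrix element vanishes. To see this, translate the soft operator $\bar h(T)[T,0]h(0)$ along $r$, where $[T,0]$ is the light-like Wilson line. This produces the insertion $\int ds\,G_{sr}$ together with derivatives $D_r$ on the two heavy fields. Since $(D_s+D_r)h=0$, these derivatives amount to a translation along $s$. Neither translation changes a forward matrix element. The operator therefore drops out of the sum over the two vertices, whatever logarithms its coefficient contains.

The weight does acquire a term in $\ln s'$, because the dimension of the lowest state depends on its momentum $k^-$, which the soft field changes at time $s'$. The effect accumulated before the time $\lambda$ is a change of $Z$, counted in (v). The rest is proportional to the cusp anomalous dimension and to $\ln(s'/\lambda)$. It adds $O(\alpha^2)$ to $f_1$, with no large logarithm.

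\emph{(iii) Couplings along the jet, quadratic in the soft fields.} These contain two field strengths $G_{is}$, or a light quark and antiquark. Their contraction along the light-like ray is scaleless, and connecting them to the heavy line costs a further power of $\alpha$. Their matrix elements thus start at order $\alpha^2$. Even with two logarithms per loop in their coefficients, they contribute to $f_1$ at most $\alpha^2(\alpha\ln^2Q\lambda)^j$, $j\ge0$.

\emph{(iv) The $1/m$ terms of the heavy-quark Lagrangian.} The chromomagnetic term vanishes by the rotation and reflection symmetries used in (ii). The coefficient of the kinetic term is not renormalized \cite{Low}. It contributes a series starting at order $\alpha$, without logarithms.

\emph{(v) The derivative term in (\ref{ope}).} As in Low's theorem and reparametrization invariance \cite{Low}, $c(\lambda)$ is a logarithmic derivative of the non-radiative amplitude. For a heavy quark of rapidity $\varphi$, the double logarithm in that amplitude is
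\begin{equation}
\ln Z=-\frac a2\int\frac{dk^+}{k^+}\frac{dk^-}{k^-}\,
\theta(k^+-1/\lambda)\,\theta(k^--e^{2\varphi}k^+)\,\theta(Q-k^-).
\end{equation}
At $\varphi=0$ this gives
\begin{equation}
\partial_\varphi\ln Z=a\ln Q\lambda,\qquad Q\partial_Q\ln Z=-\frac a2\ln Q\lambda .
\label{der}
\end{equation}
Give the heavy quark an on-shell residual momentum $\kappa$ along the axis, so that $\kappa^-=-\kappa^+$. Then $\varphi=\kappa^-/m$ and $Q\to Q+\kappa^-$. Equating the change of $\ln Z$ to $c\,\kappa^+$, we find
\begin{equation}
c(\lambda)=c_0-a\Big(\frac1m-\frac1{2Q}\Big)\ln Q\lambda+O(\alpha,\alpha^2\ln Q\lambda).
\label{c}
\end{equation}
The tree-level constant $c_0$ depends on the current. No double logarithm appears at higher orders, because $Z$ exponentiates.

For the soft gluons this operator moves the end of the heavy line to $s=-c$. It thus replaces (\ref{bend}) by $\varphi=-(\lambda+c)/T$. By (\ref{der}), each interval $d\lambda$ changes the exponent by $a\varphi\,d\lambda/\lambda$. The contribution to $f_1$ is therefore $-aQc(\lambda)$.

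Collecting (i)--(v), we have
\begin{equation}
f_1={\rm const}\cdot a+a^2\Big(y-\frac12\Big)\ln Q\lambda+\sum_{j\ge0}O\big(\alpha^{j+2}\ln^{2j}Q\lambda\big).
\label{f1}
\end{equation}
We insert this in (\ref{master}), use $QT=Ny$, add the two vertices and restore the Born factor $\omega$. The second term gives $\omega(1-1/2y)a^2L^2$, and the sum gives terms $O(\alpha^nL^{2n-3})$. The coefficients of $1$, $aL$ and $a$ are $0$, $\rho$ and $\tau$, by comparison with (\ref{one}). This is (\ref{main}) at fixed coupling.

\subsection{Running coupling}

A factor $\beta_0\alpha$ comes with at most one logarithm. We therefore need only the terms linear in $\beta_0$, at their highest logarithm. In the variables (\ref{map}) the coupling is
\begin{equation}
\alpha_s\big(\mu'^2(1+s'/T)^2\big)=\alpha_s(\mu'^2)\,\big[1-2\beta_0\alpha\,s'/T+\cdots\big].
\label{run}
\end{equation}
The first factor does not involve $T$ and leaves the power counting unchanged. To our accuracy it sets the scale of the first term of (\ref{f1}) to $1/\lambda$, which adds a multiple of $a\beta_0\alpha L^2$ to $R$.

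The second factor acts on collinear partons as well, and lets the $O_i$ contribute. The recombination of $j+1$ partons into one quark costs $\alpha^j$ and gives at most $j$ logarithms, one for each momentum fraction. The coefficients $b_i$ have at most two logarithms per loop. Hence the highest logarithms come from the quark--gluon operators, $j=1$. By dimensional analysis, their recombination at time $s$ contributes $ds\,\Omega(s)/(Qs^2)$ at order $1/Q$, where $\Omega$ is a series in $\alpha$ and $\ln Qs$.

In the original frame this integral ends at $s=T$. There $-\Omega(T)/QT$ is the highest-logarithm part of the power correction, apart from the kinematic term due to $\partial_\perp^2\bar\chi$. We have just shown that at fixed coupling this part is a multiple of $aL/N$. So the highest-logarithm part of $\Omega(s)$ is a multiple of $a\ln Qs$, with no terms of higher order.

In the new frame, (\ref{run}) multiplies the recombination vertex by $1-\beta_0\alpha s'/T$. This adds
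\begin{equation}
-\frac{\beta_0\alpha}{QT}\int_{1/Q}^T\frac{ds'}{s'}\,\Omega(s'),
\end{equation}
which is again a multiple of $a\beta_0\alpha L^2/N$.

To our accuracy the $\beta_0$ term of $R$ is thus purely of order $\alpha^2$. It can be read off from one-gluon emission, with the coupling taken at $k_\perp^2=k^+k^-$ \cite{Amati}. The logarithm in (\ref{one}) comes from the integral over $k^-$ at $k^+\sim1/T$, so that
\begin{equation}
\rho\,aL\;\to\;\rho\,\frac{C_F}{\pi}\int_{1/T}^{Q}\frac{dk^-}{k^-}\,\alpha_s(k^-/T)
=\rho\,a\Big(L+\frac32\beta_0\alpha L^2+\cdots\Big).
\end{equation}
This completes the derivation of (\ref{main}).

The inverse Laplace transform of $e^{\epsilon L}/N$ is $e^{\epsilon\ell}[1+O(\epsilon^2)]$. For the two highest towers we may then simply replace $L$ by $\ell$. The $t^0$ term of $F$ is
\begin{equation}
d(t)=e^{-a\ell^2/2}\Big[a(\rho\ell+\tau)+Ka^2\ell^2+\frac12\rho\,a\beta_0\alpha\,\ell^2(3-a\ell^2)\Big],
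\label{tspace}
\end{equation}
where $K=7\rho/4+\omega(1-1/2y)$. At order $\alpha^n$ this reads
\begin{equation}
d^{(n)}=P_n\Big\{\rho\,\ell^{2n-1}+\Big[\tau-2(n-1)K-(n-1)(2n-1)\frac{\pi\beta_0}{C_F}\rho\Big]\ell^{2n-2}\Big\},
\label{dn}
\end{equation}
with $P_n=a\,(-a/2)^{n-1}/(n-1)!$.

\section{Radiative B decays}

For the decay $b\to X_s\gamma$ through the dipole operator $O_7$, we have $y=1$ and $t=1-2E_\gamma/m$. The one-loop photon spectrum, Eq.~(6) of \cite{MM}, gives $\omega=\rho=1$ and $\tau=3/2$. Therefore
\begin{equation}
d_\gamma^{(n)}=P_n\Big\{\ell^{2n-1}+\Big[6-\frac{9n}2-(n-1)(2n-1)\frac{\pi\beta_0}{C_F}\Big]\ell^{2n-2}\Big\}.
\label{rad}
\end{equation}
The first tower is $t$ times the highest leading-power tower. This equality was noticed at one and two loops in \cite{DNT}, where it guided the estimate of the three-loop uncertainty. We find that it holds to all orders.

No two-loop power correction was used in the derivation, so the case $n=2$ is a test. Eq.~(\ref{rad}) predicts
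\begin{equation}
d_\gamma^{(2)}=\Big(\frac\alpha\pi\Big)^2C_F\Big[\frac{C_F}{2}\ln^3t+\Big(\frac32C_F+\frac{11}8C_A-\frac{n_f}4\Big)\ln^2t\Big].
\label{two}
\end{equation}
We compare with Eqs.~(7)--(9) of \cite{MM}, expanded around $z=1-t=1$. The cubic logarithm has coefficient $1/2$ in the $C_F$ part and zero in the others. The squared logarithm collects the terms $\ln^2(1-z)$, $\ln^2(1-z)\ln(2-z)$ and $\ln^2(1-z)\ln z$. In this order they give
\begin{equation}
C_F\Big(\frac14+1+\frac14\Big)+C_A\Big(\frac{15}8-\frac12+0\Big)-\frac{n_f}4 ,
\end{equation}
in agreement with (\ref{two}). Without the logarithm in (\ref{c}), the coefficient of $C_F$ would have been $1$ instead of $3/2$.

At three loops we predict
\begin{equation}
d_\gamma^{(3)}=-\Big(\frac\alpha\pi\Big)^3C_F^2\Big[\frac{C_F}8\ln^5t+\Big(\frac{15}{16}C_F+\frac{55}{48}C_A-\frac5{24}n_f\Big)\ln^4t\Big].
\end{equation}
The $n_f$ and large-$N_c$ parts can be tested against the regular terms of \cite{FLSS}; we have not made this comparison. The subleading-colour gluonic terms lie beyond that calculation.

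The result is simplest for the Mellin moments used in \cite{review}. The weight $(1-t)^{N-1}$ replaces $F_N$ by $(1-\partial_N-\frac12N\partial_N^2)F_N$, and the $a^2L^2$ term cancels. With $\sigma_N$ still given by (\ref{sigma}), the two highest towers of the Mellin remainder are
\begin{equation}
d_{\gamma,N}=\frac{\sigma_N}{N}\,a\Big[\frac32L+\frac98+\frac94\beta_0\alpha L^2\Big].
\end{equation}

\section{Universality at next-to-leading power}

For the semileptonic decay with a massless lepton, let $\bar x=1-2E_l/m$, so that $t\le\bar x\le y\le1$. In units of the Born width $\Gamma_0$, the triple differential distribution is \cite{DFN}
\begin{align}
\frac1{\Gamma_0}\frac{d^3\Gamma}{d\bar x\,dy\,dt}=12\Big(1-\frac ty\Big)\Big\{&(1+\bar x-y-t)(y+t-\bar x-yt)\,F_1\notag\\
&+(1-y)(1-t)\,F_2+(y-\bar x)(\bar x-t)\,F_3\Big\}.
\label{triple}
\end{align}
In the notation of \cite{DFN}, $F_1=ym^2W_1/2$, $F_2=ymW_2/2$ and $F_3=ym(W_3+2mW_4+m^2W_5)/4$. Expanding Eqs.~(2.12) and (2.17) of that paper at small $t$, we obtain
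\begin{equation}
\begin{array}{c|ccc}
 & \omega & \rho & \tau\\ \hline
F_1 & 1 & 4/y-1 & 5/2-4/y\\
F_2 & 0 & -1 & 2\\
F_3 & 0 & 2/y-1 & 11/4-11/(2y)
\end{array}
\end{equation}
With (\ref{tspace}), these entries give the two highest towers of the triple differential distribution at every order.

The universality of radiative and semileptonic decays therefore extends to the first power correction. The same $\sigma_N$ multiplies both terms of (\ref{fact}) in both decays. To this accuracy, the decays differ only through one-loop coefficients and through the factor $1-1/2y$, which does not depend on the current.

Distributions integrated over the hadronic energy follow as well. Integrating (\ref{triple}) over $\bar x$ gives a function of the form (\ref{one}) with
\begin{equation}
\omega=2y^2(3-2y),\quad\rho=y(6-14y+8y^2),\quad\tau=y\Big(\frac{21}2+10y-15y^2\Big).
\end{equation}
The distribution in the partonic mass $\hat s=m_X^2/m^2=yt$ is its integral with measure $dy/y$, where $\ell=\ell_s+2\ln y$ and $\ell_s=-\ln\hat s$. The region $y\sim\sqrt{\hat s}$ contributes only at order $\sqrt{\hat s}$. The integrals of $\rho$, $2\rho\ln y$, $\tau$ and $K$ are $5/3$, $-61/9$, $21/2$ and $31/12$. By (\ref{dn}), the $\hat s^0$ term of $\Gamma_0^{-1}d\Gamma/d\hat s$ at order $\alpha^n$ is
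\begin{equation}
P_n\Big\{\frac53\,\ell_s^{2n-1}+\Big[\frac{404-337n}{18}-\frac53(n-1)(2n-1)\frac{\pi\beta_0}{C_F}\Big]\ell_s^{2n-2}\Big\}.
\end{equation}
For $n=1$ this reproduces the corresponding terms in Eq.~(4.10) of \cite{DFN}.

These results concern the perturbative spectra, for $\Lambda_{QCD}\ll tm\ll Q$. They do not include non-perturbative subleading shape functions, or radiative operators other than $O_7$. The third tower, $\alpha^nL^{2n-3}/N$, receives contributions from the operators in (iii) and is not determined here.

\end{document}
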